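# Elementary Closed Forms for Metric Balls in Real Grassmann Manifolds, with Quantization Bounds for Every Code Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the volume of a chordal ball in the real Grassmann manifold exactly, for all dimensions $n,p$ and every radius $\delta$. The volume is a piecewise elementary function of $\delta^2$. Between consecutive even integers it consists of rational polynomials and one square root ($n$ odd), one logarithm ($n,p$ even), or one arcsine and one square root ($n$ even, $p$ odd). The polynomials are read off from two explicit Pfaffians, and the logarithm and arcsine never cancel. Earlier closed forms for these manifolds were limited to $\delta\le1$ or to small dimensions. Packing and distortion bounds then follow without error terms. As an application, a finite expansion for the largest eigenvalue of a real Wishart matrix, found computationally by Forrester and Kumar, is proved.

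## I. Introduction

Let $\mathcal G_{n,p}(\mathbb L)$, with $\mathbb L=\mathbb R$ or $\mathbb C$, be the manifold of $p$-dimensional subspaces of $\mathbb L^n$, and let $\mu$ be its invariant probability measure. Finite subsets of this manifold are used as signal constellations and beamforming codebooks. The basic estimates for such codes are all expressed through the volume of a ball.

The center of the ball may have its own dimension $q$. After exchanging the two planes or taking orthogonal complements, one may assume $1\le p\le q$ and $p+q\le n$. A $p$-plane $U$ and a $q$-plane $W$ with principal angles $\theta_1,\dots,\theta_p$ have squared chordal distance $d_c^2(U,W)=\sum_i\sin^2\theta_i$. For fixed $W$, put
$$V(s)=\mu\{U:\ d_c^2(U,W)\le s\}.$$
A ball of radius $\delta$ has volume $V(\delta^2)$.

The main case is $q=p$. There $V$ controls the largest size $A(\delta)$ of a code with minimum distance at least $\delta$. It also controls the distortion rate function
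$$D^*(K)=\inf_{|\mathcal C|=K}\mathrm E\Big[\min_{W\in\mathcal C}d_c^2(U,W)\Big],\qquad U\sim\mu .$$

Barg and Nogin [3] found the exponential order of $V$ for fixed $p$ and large $n$. Dai, Liu and Rider [1] treated all $n,p$ with $\delta\le1$. Their formula is exact over $\mathbb C$, but over $\mathbb R$ it gives only the leading term $c\,\delta^{p(n-p)}$. The journal version [2] adds a correction term and unequal dimensions. For arbitrary radius, Pitaval et al. [4] wrote the complex volume as a single integral of a determinant. Kumar, Pitaval and Wei [5] wrote the real volume as the inverse Laplace transform of a Pfaffian and evaluated examples.

The closest work concerns the trace of the Jacobi ensemble. Over $\mathbb R$, the law of $d_c^2$ is the null law of Pillai's trace statistic, for which Davis [6] derived a differential system. Forrester and Kumar [7] expressed this law through series solutions of the system when one of the two Jacobi exponents is an integer. The series terminate when both exponents are integers, so the complex volume is piecewise polynomial. For real manifolds with $q=p$, one exponent is always $-1/2$, and for even $n$ neither is an integer. In this setting [7] gives a Gauss hypergeometric function on the range $\delta\le1$. In [8], finite forms for a related half-integer family are found by computation and described as unproved in general.

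This paper gives a finite elementary formula for every real Grassmann manifold and every radius. Equivalently, the null distribution of Pillai's trace is piecewise elementary for all degrees of freedom.

The proof uses de Bruijn's Pfaffian [9] and an integration by parts familiar from Pillai's reduction formulas [10] and from skew-orthogonal polynomials [11], [12]. The additional observation is that this integration by parts squares the weight, and the squared Grassmann weight is a polynomial times an exponential. The problem therefore reduces, linearly, to the cases $p=1$ and $p=2$.

## II. Metric Balls in $\mathcal G_{n,p}(\mathbb R)$

Set
$$a=\frac{n-p-q+1}{2},\qquad b=\frac{q-p+1}{2},\qquad \sigma=a+b,\qquad w(x)=x^{a-1}(1-x)^{b-1}.$$
The ordered variables $x_i=\sin^2\theta_i$ have density [2], [13]
$$\frac1Z\prod_{i<j}(x_j-x_i)\prod_{i=1}^p w(x_i),\qquad 0<x_1<\dots<x_p<1. \tag{1}$$
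Selberg's integral [14] gives
$$Z=\prod_{i=0}^{p-1}\frac{\Gamma(a+\frac i2)\,\Gamma(b+\frac i2)\,\Gamma(\frac{i+1}2)}{\sqrt\pi\;\Gamma(\sigma+\frac{p+i-1}2)} .$$
Write $v_+=\max(v,0)$ and
$$N=\sum_{i=0}^{p-1}(i+\sigma-1)=\frac{p(n-p-1)}2 .$$

**Theorem 1.** *Let $q\equiv p\pmod 2$, which includes $q=p$. For each even $e$ with $0\le e<p$ there are polynomials $P_e,Q_e,R_e\in\mathbb Q[u]$ of degree at most $N$ such that, for $0\le u\le2$,*
$$V(e+u)=\begin{cases}
P_e(u)+Q_e(u)\sqrt{(1-u)_+}, & n\text{ odd},\\[3pt]
P_e(u)+Q_e(u)\log|1-u|, & n,\ p\text{ even},\\[3pt]
P_e(u)+\dfrac{Q_e(u)\arcsin\sqrt{\min(u,1)}+R_e(u)\sqrt{u(1-u)_+}}{\pi}, & n\text{ even},\ p\text{ odd}.
\end{cases}\tag{2}$$
*In the second case $Q_e(1)=0$, and the product is read as $0$ at $u=1$. For even $n$, every $Q_e$ is nonzero and has degree exactly $(p-1)(n-p)/2$.*

In this setting $V$ is therefore piecewise algebraic if and only if $n$ is odd. Its value is rational whenever $\delta^2$ is an integer.

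The next theorem supplies the coefficients, with no parity restriction on $q$. Since $2a$ and $2b$ are positive integers,
$$f_r(x)=x^{r+2a-1}(1-x)^{2b-1},\qquad r\ge0,$$
is a polynomial. Define polynomials in two variables $y,\tau$ by the finite sums
$$m_r=\sum_{k\ge0}\Big(\frac y2\Big)^{k+1}\Big[f_r^{(k)}(0)-\tau f_r^{(k)}(1)\Big].$$
Let $M=(M_{ij})_{0\le i,j<p}$ be skew-symmetric, with $M_{01}=0$ and
$$M_{ij}=\begin{cases}-2y\,m_{i+j-2},& i\le1,\ j\ge2,\\ (j-i)\,y^2\,(m_{i+j-4}-m_{i+j-3}),& 2\le i<j.\end{cases}\tag{3}$$
A superscript on a matrix lists deleted rows and columns. The empty Pfaffian is $1$. Define two polynomials $F_0,F_1$ and two measures $\rho_0,\rho_1$ as follows.

| | $F_0$ | $F_1$ | $\rho_0$ | $\rho_1$ |
|---|---|---|---|---|
| $p$ even | $\operatorname{Pf}M$ | $\operatorname{Pf}M^{(0,1)}$ | unit mass at $0$ | $g(x)\,dx$ on $(0,2)$ |
| $p$ odd | $\operatorname{Pf}M^{(0)}$ | $-\operatorname{Pf}M^{(1)}$ | $w(x)\,dx$ on $(0,1)$ | $xw(x)\,dx$ on $(0,1)$ |

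Here $F_1=0$ if $p=1$, and
$$g(x)=\int_{(x-1)_+}^{x^2/4}r^{a-1}(r+1-x)^{b-1}\,dr .\tag{4}$$

**Theorem 2.** *Write $F_i=\sum_{l,m}c_{ilm}\tau^ly^m$, where $c_{ilm}\in\mathbb Q$. For all $1\le p\le q\le n-p$ and all $s\ge0$,*
$$V(s)=\frac1Z\sum_{i=0}^1\sum_{l,m}c_{ilm}\,K_{im}(s-2l),\qquad K_{im}(u)=\frac1{m!}\int_{x\le u}(u-x)^m\,\rho_i(dx).\tag{5}$$

*Proof.* For integrable functions on an interval, put
$$\langle h,\tilde h\rangle=\iint_{x<x'}\big(h(x)\tilde h(x')-\tilde h(x)h(x')\big)\,dx\,dx' .$$
With $G=(\langle h_i,h_j\rangle)_{0\le i,j<k}$, de Bruijn's formula [9] states that
$$\int_{x_1<\dots<x_k}\det[h_i(x_j)]\,dx=\begin{cases}\operatorname{Pf}G,&k\text{ even},\\ \sum_i(-1)^i\big(\int h_i\big)\operatorname{Pf}G^{(i)},&k\text{ odd}.\end{cases}\tag{6}$$
If $\psi,\tilde\psi$ are absolutely continuous and vanish at both endpoints, performing the inner integration gives
$$\langle h,\psi'\rangle=-2\int h\psi,\qquad \langle\psi',\tilde\psi'\rangle=\int(\psi\tilde\psi'-\psi'\tilde\psi).\tag{7}$$

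Fix $z>0$ and set $y=1/z$, $\tau=e^{-2z}$. Repeated integration by parts shows that $m_r=\int_0^1f_r(x)e^{-2zx}dx$. On $(0,1)$ take
$$h_0=we^{-zx},\qquad h_1=xwe^{-zx},\qquad h_j=\psi_j'\quad(j\ge2),$$
where $\psi_j=y\,x^{j-2+a}(1-x)^be^{-zx}$. Differentiation gives
$$h_j=we^{-zx}\Big[x^j-x^{j-1}+y(j-2+a)x^{j-2}-y(j-2+\sigma)x^{j-1}\Big].$$
Thus each $h_j$ is $we^{-zx}$ times a monic polynomial of degree $j$. By Vandermonde's determinant and (1), the left side of (6) with $k=p$ equals $ZL(z)$, where $L(z)=\mathrm E\,e^{-zd_c^2}$.

Each $\psi_j$ vanishes at $0$ and $1$, so (7) applies. For $i\le1$ and $j\ge2$ it gives $G_{ij}=-2y\,m_{i+j-2}$. For $i,j\ge2$ it gives
$$G_{ij}=(j-i)\int_0^1\frac{\psi_i\psi_j}{x}\,dx=(j-i)y^2(m_{i+j-4}-m_{i+j-3}).$$
So $G$ agrees with $M$ except in the entries $(0,1)$ and $(1,0)$. The remaining entry is
$$G_{01}=\iint_{0<x_1<x_2<1}(x_2-x_1)w(x_1)w(x_2)e^{-z(x_1+x_2)}dx_1dx_2=\int_0^2g(x)e^{-zx}dx .$$
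The last equality uses the substitution $x=x_1+x_2$, $r=x_1x_2$, whose Jacobian is $x_2-x_1$.

For even $p$, the Pfaffian is affine in $G_{01}$, with slope $\operatorname{Pf}M^{(0,1)}$. For odd $p$, only the terms $i=0,1$ of (6) survive, because $\int h_j=0$ for $j\ge2$. Neither surviving term contains $G_{01}$. In both cases,
$$ZL(z)=\sum_{i=0}^1F_i(1/z,e^{-2z})\int e^{-zx}\rho_i(dx).\tag{8}$$

The Laplace transform of $V$ is $L(z)/z$. That of $K_{im}(s-2l)$ is $z^{-m-1}e^{-2lz}\int e^{-zx}\rho_i(dx)$. The two sides of (5) therefore have the same transform. Both are right-continuous, so they are equal. ∎

*Proof of Theorem 1.* Now $b\in\mathbb Z+\frac12$, and $a$ is an integer exactly when $n$ is odd.

*Step 1: degrees.* This step holds for all $a,b$. Since $\deg f_r=r+2\sigma-2$, we have $\deg_ym_r\le r+2\sigma-1$. By (3),
$$\deg_yM_{ij}\le(i+\sigma-1)+(j+\sigma-1).$$
The principal Pfaffian on an index set $I$ thus has $y$-degree at most $d(I)=\sum_{i\in I}(i+\sigma-1)$ and $\tau$-degree at most $|I|/2$. In particular,
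$$\begin{aligned}p\text{ even}:&\quad\deg_yF_0\le N,&&\deg_yF_1\le N-2\sigma+1,\\ p\text{ odd}:&\quad\deg_yF_0\le N-\sigma+1,&&\deg_yF_1\le N-\sigma.\end{aligned}\tag{9}$$

*Step 2: even $p$.* Let $\chi(v)=v_+^{\sigma-1}$ for odd $n$, and $\chi(v)=v^{\sigma-1}\log|v|$ for even $n$. We claim that
$$g(x)=g_0(x)+\lambda\chi(1-x),\qquad g_0\in\mathbb Q[x],\quad\deg g_0\le2\sigma-2,\quad\lambda\in\mathbb Q,\tag{10}$$
and that $\lambda\ne0$ for even $n$.

Put $v=1-x$. At the upper limit of (4), $\sqrt r=x/2$ and $\sqrt{r+v}=1-x/2$. At the lower limit, $r+v=v_+$ and $r(r+v)=0$.

For odd $n$, expand $r^{a-1}$ in powers of $r+v$ and integrate termwise. The upper limit contributes a rational polynomial of degree at most $2\sigma-2$. The lower limit contributes a rational multiple of $v_+^{\sigma-1}$.

For even $n$, let $J_k=\int r^k\big(r(r+v)\big)^{-1/2}dr$, with the limits of (4). The antiderivative $2\log(\sqrt r+\sqrt{r+v})$ gives $J_0=-\log|v|$. Differentiating $r^{k-1}\sqrt{r(r+v)}$ gives
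$$kJ_k+(k-\tfrac12)\,vJ_{k-1}=(x/2)^{2k-1}(1-x/2),\qquad k\ge1.$$
Hence $J_k+\binom{-1/2}{k}v^k\log|v|$ is a rational polynomial in $x$ of degree at most $2k$. The binomial theorem gives
$$g=\sum_k\binom{b-1/2}{k}v^{b-1/2-k}J_{a-1/2+k}.$$
This proves (10). By Vandermonde's convolution,
$$\lambda=-\sum_k\binom{b-1/2}{k}\binom{-1/2}{a-1/2+k}=-\binom{b-1}{\sigma-1},$$
which is nonzero because $b-1$ is not an integer.

The function $K_{1m}$ is the $(m+1)$-fold integral of $g$ from $0$. So, for $0\le u\le2$,
$$K_{1m}(u)=\big(\text{rational polynomial of degree}\le m+2\sigma-1\big)+\frac{\lambda\,(u-1)^{m+1}\chi(1-u)}{\sigma(\sigma+1)\cdots(\sigma+m)}.\tag{11}$$
The integration constants are rational because $\chi(1)\in\{0,1\}$. Since $\chi(-1)=0$, every $K_{1m}(2)$ is rational. For $u\ge2$,
$$K_{1m}(u)=\sum_{k\le m}K_{1k}(2)\frac{(u-2)^{m-k}}{(m-k)!}$$
is then a rational polynomial. Also, $K_{0m}(u)=u^m/m!$ for $u\ge0$.

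Put $s=e+u$ in (5). The terms with $2l>e$ vanish, since $F_0$ is divisible by $y$ and $\rho_1$ has no atom. The terms with $2l<e$, and the remaining terms with $i=0$, are rational polynomials. The terms with $2l=e$ and $i=1$ are given by (11). Evaluating at $s=p$, where $V=1$, shows that $Z\in\mathbb Q$. Together with (9), this proves (2) for even $p$, and $Q_e(1)=0$.

*Step 3: odd $p$.* Let $H_k(u)=\int_0^{\min(u,1)}x^kw(x)\,dx$. Then
$$K_{im}(u)=\frac1{m!}\sum_k\binom mk(-1)^ku^{m-k}H_{k+i}(u).$$

For odd $n$, expand $x^{k+a-1}$ in powers of $1-x$. This shows that $H_k$ is a rational constant plus $\sqrt{(1-u)_+}$ times a rational polynomial of degree at most $k+\sigma-\frac32$.

For even $n$, the weight $w$ is a polynomial of degree $\sigma-1$ divided by $\sqrt{x(1-x)}$. For $0\le u\le1$ and $k\ge1$,
$$k\int_0^u\frac{x^k\,dx}{\sqrt{x(1-x)}}=(k-\tfrac12)\int_0^u\frac{x^{k-1}\,dx}{\sqrt{x(1-x)}}-u^{k-1}\sqrt{u(1-u)},$$
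and the integral with exponent $0$ is $2\arcsin\sqrt u$. Therefore $H_k(1)\in\pi\mathbb Q$, and
$$H_k(u)=\frac2\pi H_k(1)\arcsin\sqrt{\min(u,1)}+\sqrt{u(1-u)_+}\;T_k(u),$$
where $T_k\in\mathbb Q[u]$ has degree at most $k+\sigma-2$.

In (5) with $s=e+u$, the terms with $2l>e$ vanish. Those with $2l<e$ involve only the constants $H_k(1)$. Evaluation at $s=p$ gives $Z\in\mathbb Q$ for odd $n$ and $Z\in\pi\mathbb Q$ for even $n$. With (9), this proves (2) for odd $p$. For even $n$ it also gives
$$Q_e(u)=\frac2Z\sum_{i,m}\frac{c_{i,e/2,m}}{m!}\int(u-x)^m\rho_i(dx).\tag{12}$$

*Step 4: no cancellation for even $n$.* Put $\gamma_r=\int_0^\infty x^{r+2\sigma-2}e^{-2x}dx$. The polynomial $f_r$ is monic, so the coefficient of $y^{r+2\sigma-1}$ in $m_r$ is $(1-\tau)\gamma_r$. For $1\le i<j$, the coefficient of $y^{i+j+2\sigma-2}$ in $M_{ij}$ is therefore $(\tau-1)M^*_{ij}$, where
$$M^*_{1j}=2\gamma_{j-1},\qquad M^*_{ij}=(j-i)\gamma_{i+j-3}\quad(i\ge2).$$
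Take $I=\{2,\dots,p-1\}$ for even $p$, and $I=\{1,\dots,p-1\}$ for odd $p$. The Pfaffian of $M$ on $I$ is $F_1$ or $F_0$, respectively. Its coefficient of $y^{d(I)}$ is
$$(\tau-1)^{|I|/2}\operatorname{Pf}M_I^*.\tag{13}$$

We show that $\operatorname{Pf}M_I^*>0$. For even $p$, use de Bruijn's second formula [9], [14]:
$$\operatorname{Pf}\Big[(j-i)\int x^{i+j-1}\omega(x)\,dx\Big]_{0\le i,j<2k}=\frac1{k!}\int\prod_{i<j}(x_j-x_i)^4\prod_{i=1}^k\omega(x_i)\,dx_i .$$
With $2k=p-2$ and $\omega=x^{2\sigma}e^{-2x}$ on $(0,\infty)$, the left side is $\operatorname{Pf}M_I^*$ and the right side is positive.

For odd $p$, take $h_1^*=x^{\sigma-1}e^{-x}$ and $h_j^*=(-x^{j+\sigma-2}e^{-x})'$ for $j\ge2$, on $(0,\infty)$. By (7), $\langle h_i^*,h_j^*\rangle=M_{ij}^*$. Each $h_j^*$ is $h_1^*$ times a monic polynomial of degree $j-1$. So (6) expresses $\operatorname{Pf}M_I^*$ as the integral of a positive function.

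As $e$ ranges over the even integers in $[0,p)$, the index $e/2$ ranges over $0,\dots,|I|/2$. Every such power of $\tau$ occurs in (13). For even $p$, (11) and $\lambda\neq0$ now give $\deg Q_e=d(I)+\sigma$. For odd $p$, (12) and $\deg_yF_1<d(I)$ give $\deg Q_e=d(I)$. Both numbers equal $N-\sigma+1=(p-1)(n-p)/2$. ∎

The case of odd $q-p$ brings no new functions. If $n$ is odd, the identity $d_c^2(U,W)+d_c^2(U,W^\perp)=p$ replaces $q$ by $n-q\equiv p\pmod2$ and $V(s)$ by $1-V(p-s)$. If $n$ is even, then $a$ and $b$ are integers and $V$ is piecewise polynomial, as in [7]. Together with the known complex case, this shows that chordal balls have piecewise elementary volume in every real and complex Grassmann manifold.

The formula is also efficient. Each $F_i$ has at most $(N+1)(p/2+1)$ coefficients. Evaluating the Pfaffians on a grid and interpolating recovers them in a number of rational operations polynomial in $n$.

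Theorem 1 extends the known small-ball formula beyond $\delta=1$.

**Corollary 1.** *Let $q=p$ and $t=p(n-p)$. For $0\le s\le2$,*
$$V(s)=c\,s^{t/2}\operatorname{Re}\,{}_2F_1\Big(\frac p2,\frac{n-p}2;\frac t2+1;s+\mathrm i0\Big),\qquad c=\frac1{\Gamma(\frac t2+1)}\prod_{i=1}^p\frac{\Gamma(\frac{n-i+1}2)}{\Gamma(\frac{p-i+1}2)}.\tag{14}$$

*Proof.* For $s\le1$ this is the integrated form of the series in [7, §3.1]. In each line of (2), the expression on $1<u\le2$ is the real part of the continuation, through the upper half-plane, of the expression on $0<u<1$. Take $e=0$. ∎

The following examples have $q=p$. When $n=2p$, the symmetry $V(p-s)=1-V(s)$ supplies the rest of the range.

**Example 1.** For $p=2$ we have $F_0=0$ and $F_1=1$. On $[0,2]$,
$$V(s)=\tfrac12\big(s+(1-s)\log|1-s|\big)\quad(n=4),\qquad V(s)=-2+3s-\tfrac34s^2+2(1-s)_+^{3/2}\quad(n=5).$$

**Example 2.** For $\mathcal G_{6,3}(\mathbb R)$ we have $Z=\pi/12$, $F_0=y^2\tau-\frac12y^3(1-\tau)$ and $F_1=y^2(1-\tau)$. On $[1,2]$ the volume is the polynomial
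$$S(s)=\frac{35-90s+72s^2-16s^3}{16}.$$
On $[0,1]$,
$$V(s)=\frac2\pi S(s)\arcsin\sqrt s-\frac{105-200s+92s^2}{24\pi}\sqrt{s(1-s)} .$$

**Example 3.** For $\mathcal G_{8,4}(\mathbb R)$ we have $Z=1/135$, $F_0=y^4\tau-\frac14y^6(1-\tau)^2$ and $F_1=\frac14y^4(1+\tau)-\frac14y^5(1-\tau)$. On $[0,2]$,
$$V(s)=\frac{420s-1950s^2+3560s^3-3165s^4+1344s^5-207s^6}{1280}+\frac3{64}(1-s)^5(7-s)\log|1-s| .$$

The last two examples satisfy $V(p/2)=1/2$, as symmetry requires. They give $V(1)=1/16$ and $V(1)=1/640$, in agreement with Gauss's summation applied to (14). The leading term of [1] gives $32/(315\pi)$ and $3/3584$ at this radius, each too small by a factor of about $1.9$.

## III. Quantization Bounds

In this section $q=p$. The arguments are the standard ones, as in [1]–[3]. The gain is that (5) evaluates the bounds exactly, with no restriction on the radius or the code size.

**Corollary 2.** *For every $0<\delta\le\sqrt p$, with $V$ given by (5),*
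$$\frac1{V(\delta^2)}\le A(\delta)\le\frac1{V(\delta^2/4)} .$$

*Proof.* The balls of radius $\delta$ around a maximal code cover the manifold. The open balls of radius $\delta/2$ around any code are disjoint. ∎

**Theorem 3.** *For every $K\ge1$, let $s_K\in(0,p]$ solve $V(s_K)=1/K$. Then*
$$s_K-\frac KZ\sum_{i,l,m}c_{ilm}K_{i,m+1}(s_K-2l)\ \le\ D^*(K)\ \le\ \int_0^p(1-V(s))^K\,ds .\tag{15}$$
*The lower bound is attained when $n=2p$ and $K=2$.*

*Proof.* The distortion of a code $\mathcal C$ is $\int_0^p\Pr\big(\min_{W\in\mathcal C}d_c^2(U,W)>s\big)\,ds$. By the union bound, the integrand is at least $(1-KV(s))_+$. Integrating this with (5) and $K_{i,m+1}'=K_{im}$ gives the left side of (15). For $K$ independent uniform codewords, the integrand has mean $(1-V(s))^K$, which gives the right side.

If $n=2p$, take $\mathcal C=\{W,W^\perp\}$. The two squared distances sum to $p$. The two balls are therefore disjoint for $s<p/2$ and cover the manifold for $s\ge p/2$, so the union bound is exact. ∎

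On $\mathcal G_{8,4}(\mathbb R)$, Example 3 gives $\int_0^2V=33/245$. Hence $D^*(2)=424/245\approx1.731$. The large-$K$ lower bound $\frac t{t+2}(cK)^{-2/t}$ of [1] evaluates to about $1.976$ here, so it cannot be used at this code size.

## IV. Application to MIMO Systems with Real Channels

Let $\mathbf H$ be an $L_R\times L_T$ channel matrix with independent standard real Gaussian entries. With one beam and full channel knowledge, the received signal-to-noise ratio is proportional to the largest eigenvalue $\lambda_{\max}$ of $\mathbf H^{T}\mathbf H$. The outage probability is thus a value of the distribution function of $\lambda_{\max}$.

When $L_T-L_R$ is odd, this function has a known expansion in exponentials and polynomials. When $L_T-L_R$ is even, Forrester and Kumar [8] found by computation that a single error function suffices. Identity (8) proves this in all dimensions.

**Corollary 3.** *Let $L_T-L_R$ be even and $p=\min(L_T,L_R)$. There are real polynomials $A_l,B_l$ such that, for $x>0$, $\Pr(\lambda_{\max}\le x)$ equals*
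$$\sum_{l=0}^{p/2}A_l(x)e^{-lx}+\sqrt x\operatorname{erf}\big(\sqrt{x/2}\big)\sum_{l=0}^{p/2-1}B_l(x)e^{-(l+1/2)x}\qquad(p\text{ even}),$$
$$\operatorname{erf}\big(\sqrt{x/2}\big)\sum_{l=0}^{(p-1)/2}A_l(x)e^{-lx}+\sqrt x\sum_{l=0}^{(p-1)/2}B_l(x)e^{-(l+1/2)x}\qquad(p\text{ odd}).$$

*Proof.* Put $a=(|L_T-L_R|+1)/2\in\mathbb Z+\frac12$ and $b=1$. The nonzero eigenvalues have density proportional to $\prod_{i<j}|\lambda_j-\lambda_i|\prod_i\lambda_i^{a-1}e^{-\lambda_i/2}$ [13]. Substituting $\lambda_i=x\,x_i$ shows that $\Pr(\lambda_{\max}\le x)$ is a constant times $z^NL(z)$, where $z=x/2$ and $N=pa+p(p-1)/2$.

For positive $\kappa\in\mathbb Z+\frac12$, integration by parts gives
$$\int_0^1v^{\kappa-1}e^{-zv}dv=\Gamma(\kappa)y^\kappa\operatorname{erf}\sqrt z+e^{-z}\cdot\big(\text{polynomial in }y\text{ of degree}\le\kappa-\tfrac12\big).\tag{16}$$

For odd $p$, insert (16) with $\kappa=a$ and $\kappa=a+1$ into (8). The number $N-a$ is an integer, and (9) gives $\deg_yF_i\le N-a-i$. Multiplication by $z^N$ therefore clears all negative powers of $z$ and gives the second form.

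For even $p$, (4) gives $g(v)=\big((v/2)^{2a}-(v-1)_+^a\big)/a$. By (16),
$$\int_0^2g(v)e^{-zv}dv=T(y,\tau)-\Gamma(a)\,y^{a+1}e^{-z}\operatorname{erf}\sqrt z,$$
where the polynomial $T$ is affine in $\tau$ and has $y$-degree at most $2a+1$. Now $N$ is an integer, and (9) gives $\deg_yF_0\le N$ and $\deg_yF_1\le N-2a-1$. Multiplying (8) by $z^N$ gives the first form.

In both cases, the ranges of $l$ follow from the bounds on the $\tau$-degree in Step 1. ∎

## V. Conclusion

The volume of a chordal ball in a real Grassmann manifold has a finite elementary expression at every radius and in all dimensions. At most one logarithm or one arcsine is needed on each piece, and for balls with $q=p$ it is needed exactly when $n$ is even. The coefficients are computed in polynomially many operations from two Pfaffians; no product formula for them is claimed. The same reduction evaluates the packing and distortion bounds for every code size and proves the Wishart expansion observed in [8].

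## References

[1] W. Dai, Y. Liu and B. Rider, "Quantization bounds on Grassmann manifolds of arbitrary dimensions and MIMO communications with feedback," *Proc. IEEE GLOBECOM*, 2005; arXiv version, 2007.

[2] W. Dai, Y. Liu and B. Rider, "Quantization bounds on Grassmann manifolds and applications to MIMO communications," *IEEE Trans. Inf. Theory* 54 (2008), 1108–1123.

[3] A. Barg and D. Nogin, "Bounds on packings of spheres in the Grassmann manifold," *IEEE Trans. Inf. Theory* 48 (2002).

[4] R.-A. Pitaval, L. Wei, O. Tirkkonen and J. Corander, "Volume of metric balls in high-dimensional complex Grassmann manifolds," *IEEE Trans. Inf. Theory* 62 (2016); arXiv:1508.00256.

[5] S. Kumar, R.-A. Pitaval and L. Wei, "Volume of metric balls in real Grassmann manifold with an application to frames," *Proc. ISITA*, 2016, 762–766.

[6] A. W. Davis, "On the null distribution of the sum of the roots of a multivariate beta distribution," *Ann. Math. Statist.* 41 (1970).

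[7] P. J. Forrester and S. Kumar, "Differential recurrences for the distribution of the trace of the β-Jacobi ensemble," arXiv:2011.00787.

[8] P. J. Forrester and S. Kumar, "Computation of marginal eigenvalue distributions in the Laguerre and Jacobi β ensembles," arXiv:2402.16069.

[9] N. G. de Bruijn, "On some multiple integrals involving determinants," *J. Indian Math. Soc.* 19 (1955), 133–151.

[10] K. C. S. Pillai, "Some results useful in multivariate analysis," *Ann. Math. Statist.* 27 (1956).

[11] H. Widom, "On the relation between orthogonal, symplectic and unitary matrix ensembles," *J. Stat. Phys.* 94 (1999).

[12] M. Adler, P. J. Forrester, T. Nagao and P. van Moerbeke, "Classical skew orthogonal polynomials and random matrices," *J. Stat. Phys.* 99 (2000).

[13] R. J. Muirhead, *Aspects of Multivariate Statistical Theory*, Wiley, 1982.

[14] P. J. Forrester, *Log-Gases and Random Matrices*, Princeton University Press, 2010.
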